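# The Elastic Series Diverges for Interacting Cracks: An Exact Law on a Cleavage Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compliance of a brittle solid can be expanded in the compression as $c_0+c_1P+c_2P^2+\cdots$. From a saddle-point treatment of a dilute gas of cracks, Buchel and Sethna predicted that this series diverges. We prove that it does for a solid that can break along one plane, at low temperature and in the thermodynamic limit. All crack shapes, thermal fluctuations and elastic interactions in the plane are included, as is contact between the faces. In every dimension $d\ge2$ we obtain $c_{n+1}/c_n\sim-C\,n^{1/(2d-2)}$ and determine $C$ exactly. The constant contains a contribution, missed by the dilute gas, that changes $c_n$ by a factor exponential in $n$. The series is Borel summable to the true response under compression.

---

Nonlinear elasticity corrects the linear response of a solid by a power series in the load. A solid that can crack has no equilibrium under tension, so this series is taken about the edge of the region of stability. Here we prove that it diverges in a microscopic model, find the exact rate, and show that it nevertheless determines the equation of state.

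Consider two elastic half-spaces bonded along a plane, under a compression $P$. Let $\bar u$ be the mean opening of the plane. Its contribution to the compliance, per unit area, is
$$-\frac{\partial\bar u}{\partial P}=c_0+c_1P+\cdots+c_nP^n+\cdots.\tag{1}$$
The linear half-spaces themselves add only a constant to the compliance of the body.

Following Dyson [1] and the droplet theory of Langer and Fisher [2], Buchel and Sethna [3] predicted $c_{n+1}/c_n\propto-n^{1/2}$ for the inverse bulk modulus in two dimensions, and the exponent $1/4$ in three. Their later paper [4] refined the quadratic fluctuations in two dimensions, treated three dimensions without fluctuations, and argued that the ratio is insensitive to nonlinearity at the crack tips. These calculations make three assumptions: cracks do not interact, one saddle point dominates, and the free energy is analytic in a cut plane. We make none of them.

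Droplet singularities have been proved in other systems. Kunz and Souillard [5] derived divergence and Borel summability from the tail of the cluster distribution in percolation. Isakov [6] treated the Ising model, and Friedli and Pfister [7] treated two-phase lattice models, by applying a saddle-point argument to each large droplet. We borrow both ideas. Cracks in equilibrium have been analyzed rigorously in atomic chains [8], where there is no Griffith barrier. The new difficulties here are the unbounded opening and the long-range elastic interaction, which does not split into independent crack energies.

Put $m=d-1$ and take the interatomic distance as the unit of length. Each site $x\in\mathbb Z^m$ of the plane has a normal opening $u_x\ge0$. In an isotropic material with Young's modulus $Y$ and Poisson ratio $\sigma$, an opening of small wavevector $k$ has stiffness $Y|k|/4(1-\sigma^2)$ (plane strain when $d=2$). We therefore write $\beta$ times the elastic energy as
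$$Q(u)=\tfrac12(u,Mu)=\tfrac14\sum_{x\ne y}J(x-y)(u_x-u_y)^2 .\tag{2}$$
Here $J$ is any even, strictly positive function whose tail as $|x|\to\infty$ reproduces this stiffness:
$$J(x)\sim\frac{\kappa\,k_m}{|x|^{m+1}},\qquad \kappa=\frac{\beta Y}{4(1-\sigma^2)},\qquad k_m=\frac{\Gamma(\frac{m+1}2)}{\pi^{(m+1)/2}}.\tag{3}$$

A bond is either intact, with $u_x=0$, or broken, with weight $w(u_x)\,du_x$ on $u_x>0$. The cohesive weight $w\ge0$ is any bounded measurable function that equals a constant $z=e^{-2\beta\alpha}$ for $u>u_*$, where $u_*\ge0$. Thus $\alpha$ is the bare surface tension, and Griffith's model is $w\equiv z$. With $h=-\beta P$, and $u=0$ outside a finite set $\Lambda$,
$$Z_\Lambda(h)=\int e^{-Q(u)+h\sum_xu_x}\prod_{x\in\Lambda}\big[\delta_0(du_x)+w(u_x)\,du_x\big].\tag{4}$$
This is a long-range version of the wetting models reviewed in [9]. Let $f(h)=\lim|\Lambda|^{-1}\ln Z_\Lambda(h)$ along cubes, so that $\bar u=f'(h)$.

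Let $\hat M(k)$ be the symbol of $M$, and let $\langle\cdot\rangle$ denote the average over the Brillouin zone. Define
$$\zeta=\exp\big[-\tfrac12\langle\ln(\hat M/2\pi)\rangle\big],\qquad \tau=f(0)-\ln(z\zeta)\equiv2\beta\alpha_r .\tag{5}$$
The quantity $\tau$ is the free energy per site needed to separate the plane, in units of $1/\beta$.

We begin with a heuristic estimate, which fixes the notation. The profile of a Griffith or penny-shaped crack [10] is
$$e_R(y)=\frac{\Gamma(\frac m2)}{\sqrt\pi\,\Gamma(\frac{m+1}2)}\,(R^2-|y|^2)_+^{1/2}.$$
It solves $|\nabla|e_R=1$ in the ball of radius $R$ [11]. With $v_m$ the volume of the unit ball, set
$$\omega=\frac{\int e_1}{\kappa\,v_m^{1+1/m}},\qquad\text{so that}\quad\omega=\frac{\pi}{8\kappa}\ \ (d=2),\qquad\omega=\frac{4}{3\pi^{3/2}\kappa}\ \ (d=3).\tag{6}$$
A round crack of area $N$, opened to volume $V$, has elastic energy $V^2/2\omega N^{1+1/m}$. If each site costs $s$, the least total cost is
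$$\min_{N>0}\Big[sN+\frac{V^2}{2\omega N^{1+1/m}}\Big]=\lambda(s)V^\theta,\qquad\theta=\frac{2m}{2m+1},\qquad[\theta\lambda(s)]^{2m+1}=\frac1{\omega^m}\Big(\frac{2ms}{m+1}\Big)^{m+1}.\tag{7}$$
Write $\lambda=\lambda(\tau)$. One expects the coefficient of $h^n$ in $f$ to resemble $\int V^ne^{-\lambda V^\theta}dV/n!$. This integral is dominated by the volume $V_n$ satisfying $\theta\lambda V_n^\theta=n$, which corresponds to the load $r_n=n/V_n$. The estimate turns out to give the exact ratio.

**Theorem.** *There is a $z_0>0$, depending only on $J$, such that the following holds whenever $w\le z_0$. The function $f$ is analytic for $\operatorname{Re}h<0$, and all its derivatives extend continuously to $\operatorname{Re}h\le0$. Its Taylor coefficients $a_n$ at $h=0$ are positive for large $n$, and*
$$a_n=r_n^{-n}e^{-n/2m+o(n)},\qquad\frac{a_{n+1}}{a_n}\sim\frac1{r_n}=\Big[n\,\omega^m\Big(\frac{m+1}{2m\tau}\Big)^{m+1}\Big]^{1/2m}.\tag{8}$$
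*The series $\sum a_nh^n$ is Borel summable of order $2m$ to $f$ in the direction of compression.*

Rescaling $u$ by $\beta^{1/2}$ makes $J$ independent of temperature. The hypothesis therefore holds at low temperature whenever breaking a bond costs at least a fixed positive energy.

The proof has five steps. We write $M_B$ for the restriction of $M$ to a finite set $B$, and $C$ for constants that may change from line to line.

**(I)** *The elastic energy of an arbitrary crack.* Let
$$W(B)=(1,M_B^{-1}1)=\max_{\operatorname{supp}u\subset B}\frac{(\sum u_x)^2}{2Q(u)}.$$
Since $Q(|u|)\le Q(u)$, the maximizer can be taken nonnegative. We claim that for every $\delta>0$ and every finite $B$,
$$W(B)\le(1+\delta)\,\omega|B|^{1+1/m}+C_\delta|B| ,\tag{9}$$
and that $W(B)\sim\omega|B|^{1+1/m}$ for large lattice balls.

Extend $u\ge0$ to a function $\tilde u$ on $\mathbb R^m$ that is constant on unit cells. Let $j(y)=\kappa k_m(|y|^2+b^2)^{-(m+1)/2}$. For large $b$, (3) gives $j(y-y')\le(1+\delta)J(x-x')$ whenever $y,y'$ lie in the cells of distinct sites $x,x'$. Hence
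$$2(1+\delta)Q(u)\ge\tfrac12\iint j(y-y')[\tilde u(y)-\tilde u(y')]^2\,dy\,dy'.$$
By the Riesz inequality [12], the right side does not increase when $\tilde u$ is replaced by its symmetric decreasing rearrangement $u^\circ$. This is supported in the ball of volume $|B|$, whose radius we call $R$. As $j$ is a multiple of the Poisson kernel, the quadratic form has symbol $\kappa(1-e^{-b|k|})/b$. The reciprocal of this symbol is at most $(|k|^{-1}+b)/\kappa$.

Let $g$ be the convolution of $e_{1+\delta}$ with a smooth probability density supported within radius $\delta$. Then $p=|\nabla|g$ is square integrable, equals $1$ on the unit ball, and satisfies $(p,|\nabla|^{-1}p)\le\int e_{1+\delta}$. Applying Cauchy–Schwarz to $\sum u_x=\int u^\circ(y)p(y/R)\,dy$ gives
$$W(B)\le\frac{1+\delta}{\kappa}\Big[R^{m+1}\!\int e_{1+\delta}+bR^m\|p\|_2^2\Big].$$
This is (9), after renaming $\delta$.

For a ball of radius $R$, use the trial function $u_x=g(x/R)$, where $g$ is now the same smoothing of $e_{1-\delta}$. Pairs with $|x-y|<\epsilon R$ contribute $O(\epsilon R^{m-1})$ to $Q$, and the remaining pairs form a Riemann sum. So $2Q(u)\sim\kappa R^{m-1}(g,|\nabla|g)\le\kappa R^{m-1}\int e_{1-\delta}$, while $\sum u_x\sim R^m\int e_{1-\delta}$. This proves the claim for balls.

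Combining these bounds with (7), for fixed $s>0$ and $V\to\infty$,
$$\min_B\Big[s|B|+\frac{V^2}{2W(B)}\Big]=(\lambda(s)+o(1))V^\theta .\tag{10}$$
Lattice balls with $|B|$ of order $V^\theta$ attain this asymptotically.

We also need two Gaussian estimates:
$$M_B^{-1}(x,x)\le C\ln(2|B|),\tag{11}$$
$$\int_{\mathbb R^B}e^{-Q(u)}du=\det(M_B/2\pi)^{-1/2}\le\zeta^{|B|}.\tag{12}$$
For (11), split the Fourier integral for $u_x$ at $|k|=1/|B|$. Below this value use $|\hat u|\le\sum|u_x|\le C|B|\,Q^{1/2}$, from (9). Above it use Cauchy–Schwarz and the bound $\hat M(k)\ge|k|/C$, which follows from (3). The result is $u_x^2\le C\ln(2|B|)\,Q(u)$, which gives (11).

For (12), apply Jensen's inequality $\ln(e,Me)\ge(e,(\ln M)e)$ to each normalized eigenvector $e$ of $M_B$, and sum. For balls, (12) is an equality up to a factor $e^{o(|B|)}$, as in Szegő's theorem. Indeed, summability of $J$ gives $\operatorname{tr}M_B^{\,l}=|B|\langle\hat M^l\rangle+o(|B|)$ for each $l$. Now approximate $\ln(\,\cdot+\delta)$ by polynomials, use $\det M_B\le\det(M_B+\delta)$, and let $\delta\to0$.

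**(II)** *The cost of breaking a given set.* This step holds for any bounded $w$. Since $J>0$ and $u\ge0$, $\ln Z_\Lambda(0)$ is superadditive in $\Lambda$. Together with (12), this shows that $f(0)$ exists and that $0\le f(0)\le\ln(1+\zeta\sup w)$.

Let $\mathbb P_\Lambda$ be the Gibbs measure at $h=0$, and call a site *open* if $u_x>u_*$. We claim that for every $B\subset\Lambda$,
$$\mathbb P_\Lambda(\text{all sites of }B\text{ are open})\le e^{-\tau|B|}.\tag{13}$$

The density of $\mathbb P_\Lambda$ with respect to a product measure is $\exp\sum_{\{x,y\}}J(x-y)u_xu_y$. It therefore obeys the FKG inequality [13]: increasing functions are positively correlated. This remains true when individual variables are restricted to intervals. Shrinking $\Lambda$ amounts to conditioning on $u=0$ at the deleted sites. Hence $\mathbb P_\Lambda(x\text{ open}\mid B\text{ open})$ increases with both $\Lambda$ and $B$.

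Order the sites lexicographically, and let $q$ be the increasing limit, as $\Lambda\uparrow\mathbb Z^m$, of
$$\mathbb P_\Lambda(0\text{ is open}\mid\text{all earlier sites of }\Lambda\text{ are open}).$$
The chain rule bounds the left side of (13) by $q^{|B|}$. When $B=\Lambda$ is a large cube, all factors in the chain rule are bounded away from zero, and those far from the boundary tend to $q$. Thus $q=\lim\mathbb P_\Lambda(\Lambda\text{ open})^{1/|\Lambda|}$. By (12) this is at most $z\zeta e^{-f(0)}=e^{-\tau}$, proving (13).

**(III)** *A gas with positive weights.* We use a Fortuin–Kasteleyn representation [14]. Given $u$, join each pair of broken sites independently with probability $1-e^{-J(x-y)u_xu_y}$. A *polymer* $\gamma=(A,u)$ is a connected component $A$ of this graph, together with its openings, extended by zero. Its volume is $V=\sum_{x\in A}u_x$. Let $\pi(u)$ be the probability that the random graph on $A$ is connected, and let $J_0=\sum_xJ(x)$. Define
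$$d\nu=e^{-Q(u)}\pi(u)\prod_{x\in A}w(u_x)\,du_x=\Big[\sum_{G}\prod_{xy\in G}\big(e^{J(x-y)u_xu_y}-1\big)\Big]\prod_{x\in A}e^{-J_0u_x^2/2}w(u_x)\,du_x,\tag{14}$$
where $G$ runs over connected graphs on $A$. Integrals over $\nu$ include the sum over $A$.

Expanding the pair interaction in (4) shows that $Z_\Lambda(h)$ is exactly the partition function of disjoint polymers with weights $e^{hV}d\nu$. At $h=0$, the polymer containing the origin has distribution $\rho_\Lambda(A)\,d\nu$, where
$$\rho_\Lambda(A)=Z_{\Lambda\setminus A}(0)/Z_\Lambda(0)=\mathbb P_\Lambda(u=0\text{ on }A).$$

We bound $\nu$ by comparison with the model $w\equiv z_1=1/(2\zeta)$, $u_*=0$, whose polymer measure we call $\nu_1$. In that model (13) shows that each site is intact with probability at least $1/2$. FKG then gives $\rho_\Lambda(A)\ge2^{-|A|}$. Since the total probability is at most one,
$$\int_{A\ni0}2^{-|A|}d\nu_1\le1 .$$

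For $0<\epsilon<1$ we have $\pi(u/\sqrt\epsilon)\le\epsilon^{-|A|}\pi(u)$. To see this, realize the edges as Poisson numbers of parallel links and retain each link with probability $\epsilon$. A given spanning tree survives with probability $\epsilon^{|A|-1}$. The substitution $u=u'/\sqrt\epsilon$ therefore gives
$$e^{-\epsilon Q(u)}\pi(u)\,du\le\epsilon^{-3|A|/2}e^{-Q(u')}\pi(u')\,du'.$$
Put $e^{C_\epsilon}=2e^2\epsilon^{-3/2}/z_1$ and $L=\ln(1/z)-C_\epsilon$, and let $A_*$ be the set of open sites of $A$. If $z_0<e^{-C_\epsilon}$, then $L>0$, and comparing the weights site by site yields
$$\int_{A\ni0}\exp\big[(1-\epsilon)Q(u)+L|A_*|+2|A|\big]\,d\nu\le1 .\tag{15}$$

We now fix the constants. Let $s_0=4^{-(2m+1)}$, and choose $0<\eta<1-\theta$ so small that
$$\sup_{x,y\ge s_0}\Big[\ln(x+y)-\frac{1-\eta}\theta(x^\theta+y^\theta)\Big]<-\frac1\theta .\tag{16}$$
This is possible because at $\eta=0$ the supremum is attained, $x^\theta+y^\theta>(x+y)^\theta$, and $\ln s-s^\theta/\theta\le-1/\theta$. Put $\epsilon=\eta/2$ and $\lambda_1=(1-\eta)\lambda$. By (II), $\tau=\ln(1/z)+O(1)$. We can therefore choose $z_0$, depending only on $J$, so that $(1-\epsilon)\lambda(L)>\lambda_1$.

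The function $(u-u_*)_+$ is supported on $A_*$ and has energy at most $Q(u)$. Its volume $V'$ satisfies $V\le V'+u_*|A|$. By (10), $(1-\epsilon)Q(u)+L|A_*|\ge\lambda_1V'^\theta$ once $V'$ exceeds some constant $V_*>0$. Define
$$\varphi(V)=\min\{\lambda_1V^\theta,\ V/(V_*+u_*)\}.$$
This function is subadditive and equals $\lambda_1V^\theta$ for large $V$. The preceding inequalities give $\varphi(V)\le(1-\epsilon)Q(u)+L|A_*|+|A|$, so (15) implies
$$\int_{A\ni0}e^{\varphi(V)+|A|}\,d\nu\le1.\tag{17}$$

Inequality (17) is the Kotecký–Preiss condition for the weights $e^{\varphi(V)}d\nu$, in the form of Theorem 1 of [15] with $a(\gamma)=|A|$. That theorem states that, for these weights or any complex weights dominated by them, $\ln Z_\Lambda$ is an absolutely convergent sum over *clusters*. These are finite sequences of polymers in $\Lambda$ connected by overlaps. It also bounds by one the total absolute weight of the clusters containing a given site.

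Let $\mu$ be the signed measure on clusters $X$ generated by $\nu$, and let $V(X)$ be the sum of the volumes in $X$. Write $\int^*$ for integration modulo translations. Then
$$\int_{X\ni0}\exp\Big[\sum_{\gamma\in X}\varphi(V_\gamma)\Big]d|\mu|\le1,\qquad f(h)=\int^*e^{hV(X)}\,d\mu\quad(\operatorname{Re}h\le0).\tag{18}$$
Subadditivity of $\varphi$ gives the regularity asserted in the theorem, with
$$|f^{(n)}(h)|\le\sup_VV^ne^{-\varphi(V)}\le C^{n+1}(n!)^{1+1/2m}.$$
The Taylor remainder after $n$ terms is thus at most $C^{n+1}(n!)^{1/2m}|h|^n$, throughout a sector of opening $\pi>\pi/2m$. This is Watson's criterion for Borel summability of order $2m$ [16].

The expansion also shows that $\rho_\Lambda(A)$ converges to $\rho(A)=\exp[-\mu(X\text{ meets }A)]$. As a limit of probabilities, $\rho$ is at most one and decreases with $A$. For large balls, the number of translates of a fixed $X$ that meet $A$ is $(1+o(1))|A|$. For every $X$ this number is at most $|A|$ times the number of sites in $X$. Dominated convergence gives
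$$\ln\rho(A)=-f(0)|A|+o(|A|)\qquad\text{for balls}.\tag{19}$$

**(IV)** *The probability of a large opening.* The constant $\lambda_1$ is slightly too small. We now show that the factor $\rho$ restores the exact one:
$$\int^*_{V\ge v}\rho\,d\nu\ge e^{-(\lambda+o(1))v^\theta}\quad(v\to\infty),\tag{20}$$
$$\int^*e^{\lambda'V^\theta}\rho\,d\nu<\infty\quad\text{for every }\lambda'<\lambda.\tag{21}$$
Put $H=\lceil\ln^2v\rceil$. By (11), a centered Gaussian field $\xi$ with covariance $M_B^{-1}$, where $|B|\le Cv^\theta$, satisfies $\max|\xi_x|<H$ with probability at least $1/2$ for large $v$.

To prove (20), let $A$ be a nearly optimal ball in (10), with $s=\tau$ and $V=v$. Let $\chi\ge0$ be its profile of volume $v$ and energy $v^2/2W(A)$. Restrict the integral to
$$u=\chi+2H1_A+\xi,\qquad\max|\xi_x|<H.$$
Then $V\ge v$ and $w(u_x)=z$ throughout $A$. Each nearest-neighbor edge is absent with probability at most $e^{-H^2/C}$, so $\pi(u)\ge1/2$.

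A ball of radius $R$ has $Q(1_A)=O(R^{m-1}\ln R)$. Hence $Q(\chi+2H1_A)=Q(\chi)+o(v^\theta)$. By the symmetry $\xi\to-\xi$, the cross term in $Q(u)$ can only increase the integral. Using (19) and the asymptotic equality in (12), we obtain the lower bound
$$\exp\big[-\tau|A|-v^2/2W(A)+o(v^\theta)\big],$$
which proves (20).

For (21), call a polymer *compact* if $\operatorname{diam}A\le|A|V^4$. Consider compact polymers containing the origin with $v\le V\le v+1$, and put $N=2\lambda v^\theta$. By (15), those with $|A|>N$ or $Q>N$ have total weight at most $e^{-\lambda v^\theta}$. The others lie in a fixed box whose side is polynomial in $v$.

For each of these, Cauchy–Schwarz bounds by $CN$ the sum of $|u_x-u_y|+1$ over nearest-neighbor pairs meeting $A$. There is therefore an integer $t\in[H,2H]$ for which the level set $B=\{x\in A:u_x>t\}$ has at most $CN/H$ boundary edges. A finite set is determined by its boundary edges, so the number of possible pairs $(t,B)$ is
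$$e^{O(N\ln v/H)}=e^{o(v^\theta)}.$$
Moreover $|B|\le N$ and $\sum_Bu_x\ge v-2HN$.

Fix $(t,B)$ and work in a large finite $\Lambda$. If $B$ is this level set of the polymer through the origin, then no edge joins $B$ to an outside site with $u_y>t$. Imposing this condition multiplies the Gibbs weight by a factor at most one, which exactly removes the couplings between $B$ and those sites. Given the outside openings, $u|_B$ then has density proportional to $e^{-Q(u|_B)+(F,u|_B)}$ on $(t,\infty)^B$, where
$$F_x=\sum_{y\notin B,\ u_y\le t}J(x-y)u_y\le(t+H)(M_B1)_x .$$
By FKG, raising $F$ to this upper bound increases the probability that $\sum_Bu_x$ is large. The resulting law is that of $t+H+\xi$, conditioned on an event of probability at least $1/2$. The sum $\sum_B\xi_x$ has variance $W(B)$.

The total mass of the modified Gibbs weight on $\{u>t\text{ on }B\}$ is bounded by (13). So the pair $(t,B)$ contributes at most
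$$2\exp\Big[-\tau|B|-\frac{(v-5HN)^2}{2W(B)}\Big]\le e^{-(\lambda-o(1))v^\theta},\tag{22}$$
by (10) and $HN=o(v)$. Letting $\Lambda\uparrow\mathbb Z^m$ and summing over $(t,B)$ and integer $v$ proves (21) for compact polymers.

For a noncompact polymer, take a graph $G$ in (14) and insert its edges in order of increasing length, with a fixed rule for ties. The edge that first makes $A$ connected is longer than $V^4$. It joins two connected parts $A_1,A_2$, and every edge of $G$ between these parts is at least as long. Consequently
$$d\nu(\gamma)\le\sum_{\{A_1,A_2\}}(e^I-1)\,d\nu(\gamma_1)\,d\nu(\gamma_2),\qquad I=\sum_{\substack{x\in A_1,\ y\in A_2\\|x-y|>V^4}}J(x-y)u_xu_y.$$
For $V$ above a large constant $v_0$, we have $I\le1$, so $e^I-1\le2I$. The sum of $I$ over relative translations of the two parts is at most $V^2\sum_{|y|>V^4}J(y)\le C/v_0^2$.

Label the parts so that their volumes satisfy $V_1\ge V_2$. Then $V^\theta\le V_1^\theta+\theta V_2^\theta$ and $\rho(A)\le\rho(A_1)$. Since $\theta\lambda'<\lambda_1$, (17) gives $\int^*e^{\theta\lambda'V_2^\theta}d\nu<\infty$. Let $S(v)$ be the integral (21) restricted to $V\le v$, which is finite. We have shown that
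$$S(v)\le S(v_0)+C+Cv_0^{-2}S(v),$$
with $C$ independent of $v$ and $v_0$. Choosing $v_0$ large proves (21).

**(V)** *The high orders.* Fix a large $n$ and write $r=r_n$. We estimate $a_j$ for $j=n$ and $j=n+1$ together. Call a contribution *negligible* if it is exponentially smaller in $n$ than $r^{-n}e^{-n/2m}$. Powers of $n$, including extra factors of $r$, do not affect this property.

Call a polymer *small* if $V\le s_0V_n$, and *large* otherwise. For small polymers, $2rV\le\theta\lambda V^\theta/2\le\lambda_1V^\theta$. Since $r\to0$, this gives $2rV\le\varphi(V)$ for large $n$. We divide the clusters in (18) according to how many large polymers they contain.

The clusters with no large polymer sum to a function that is analytic and bounded by one in $|h|<2r$. Its coefficient of $h^j$ is at most $(2r)^{-j}$. This is negligible because $\ln2>1/2m$.

In a cluster with two or more large polymers, let $xV_n$ be the volume of one of them and $yV_n$ the volume of the rest of the cluster. Then $x,y\ge s_0$. By (18) and subadditivity, these clusters contribute at most
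$$\frac{V_n^j}{j!}\sup_{x,y\ge s_0}(x+y)^j\exp\Big[-\frac{(1-\eta)n}{\theta}(x^\theta+y^\theta)\Big].$$
This is negligible by (16), since $1-1/\theta=-1/2m$.

The clusters with exactly one large polymer form the part of $\ln Z_\Lambda$ that is linear in the weights of large polymers. This part is the integral of $e^{hV}Z^{\rm small}_{\Lambda\setminus A}/Z^{\rm small}_\Lambda$ over one large polymer. Per site, in infinite volume, it equals
$$\int^*_{V>s_0V_n}e^{hV+\psi_A(h)}\rho(A)\,d\nu,\qquad\psi_A(h)=\int_{X\text{ meets }A}\big[1-\mathbf 1_{X\text{ small}}\,e^{hV(X)}\big]\,d\mu.\tag{23}$$
Here $X$ is called small if all its polymers are. The function $\psi_A$ is analytic in $|h|<2r$, continuous up to the boundary, and real for real $h$. Dominated convergence in (18) shows that
$$\sup_{|h|\le2r}|\psi_A(h)|\le\epsilon_n|A|,\qquad\epsilon_n\to0,\tag{24}$$
with $\epsilon_n$ independent of $A$.

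Let $b_j(\gamma)$ be the coefficient of $h^j$ in $e^{hV+\psi_A(h)}$, and put $s=V/V_n$. Cauchy's estimate on the circle $|h|=r\min(2,1/s)$ gives
$$|b_j|\le(1+s)\,r^{-j}e^{nk(s)+\epsilon_n|A|},\qquad k(s)=\begin{cases}2s-\ln2,&s\le\frac12,\\1+\ln s,&s\ge\frac12.\end{cases}\tag{25}$$
The function $k(s)-s^\theta/\theta$ has its unique maximum, $-1/2m$, at $s=1$. This is immediate for $s\ge\frac12$. On $[0,\frac12]$ the function is convex and lies below $-1/2m$ at both ends.

By (17) and (25), polymers with $|A|>Dn$ contribute at most $r^{-j}e^{(C-D/2)n}$, which is negligible for a large constant $D$. For the others, $\epsilon_n|A|=o(n)$. Fix $0<\delta<1/4$. By (21), with $\lambda'$ close enough to $\lambda$, polymers with $|s-1|>\delta$ are negligible too.

There remains the window $|s-1|\le\delta$, $|A|\le Dn$, where we must exclude cancellations. Put $y=hV/n$, so that $hV+\psi_A=n[y+E(y)]$. By (24), $E\to0$ uniformly in $|y|\le3/2$ and uniformly over the window. The saddle equation $y[1+E'(y)]=1$ thus has a real root $y_0=1+o(1)$.

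On the circle $y=y_0e^{it}$, $|t|\le\pi$, consider $\Phi(t)=y+E(y)-it$. It converges in $C^3$ to $e^{it}-it$, and $\Phi'(0)=0$. Hence $\operatorname{Re}[\Phi(t)-\Phi(0)]\le-t^2/10$ for large $n$. Laplace's method gives, uniformly in the window,
$$b_j=(1+o(1))\Big(\frac{V}{ny_0}\Big)^j\frac{e^{n\Phi(0)}}{\sqrt{2\pi n}},\qquad\Phi(0)=1+o(1).\tag{26}$$
Every polymer in the window therefore contributes positively, and $b_{n+1}/b_n=(1+o(1))\,s/r$.

By (17), (20) and (21), the part of the window with $s\ge1$ has $\rho\,d\nu$-mass at least $e^{-n/\theta+o(n)}$. With (26), the window thus contributes at least $r^{-n}e^{-n/2m+o(n)}$ to $a_n$. The matching upper bound follows from (21) and (25). The window dominates all the negligible terms, which proves positivity and the first formula in (8). It also shows that every limit point of $r_na_{n+1}/a_n$ lies in $[1-\delta,1+\delta]$. Letting $\delta\to0$ completes the proof. ∎

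To return to (1), note that $c_n=\beta(-\beta)^n(n+1)(n+2)a_{n+2}$. Substituting (3), (5) and (6) into (8), we obtain our main result in physical units:
$$\frac{c_{n+1}}{c_n}\sim-\,n^{1/2}\Big[\frac{\pi(1-\sigma^2)}{8\beta Y\alpha_r^2}\Big]^{1/2}\qquad(d=2),\tag{27}$$
$$\frac{c_{n+1}}{c_n}\sim-\,n^{1/4}\Big[\frac{3(1-\sigma^2)^2}{2\pi^3\beta Y^2\alpha_r^3}\Big]^{1/4}\qquad(d=3),\tag{28}$$
with the exact surface tension
$$\alpha_r=\alpha+\frac1{4\beta}\Big\langle\ln\frac{\hat M}{2\pi}\Big\rangle+\frac{f(0)}{2\beta}.\tag{29}$$
Here $f(0)$ is given by the convergent expansion (18).

Four remarks set out the scope of these results.

First, (27) has the form predicted in [3], and (28) has the exponent predicted there and studied without fluctuations in [4]. What is new is the proof for an interacting system, the exact surface tension (29), and Borel summability. The second term of (29) is the Gaussian correction for a single crack. The third arises because a large crack displaces the small cracks that would otherwise occupy its area. It is strictly positive, since $f(0)\ge\ln Z_{\{0\}}(0)>0$. Although it is small at low temperature, omitting it overestimates $|c_n|$ by a factor exponential in $n$. We do not determine the remaining factor $e^{o(n)}$ in (8), so we make no claim about the power-law prefactor proposed in [3].

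Second, our cracks lie in one plane and open only in the normal direction, whereas [3,4] allow curved cuts anywhere in the material. The restriction makes the interaction attractive and summable, and the proof uses both properties. Cracks on different planes can shield one another, and the theorem does not cover them.

Third, the cohesive law $w$ enters (27) and (28) only through $\alpha_r$. For cohesive nonlinearities, this proves the insensitivity to the crack tip that was argued in [4]. The half-spaces remain harmonic, and dislocations and evaporation are excluded.

Fourth, the theorem concerns equilibrium under compression. By (8), at the order where $r_n\approx|h|$ the term $|a_nh^n|$ has size $e^{-(1+o(1))\Delta}$ as $h\to0$, where
$$\Delta=\max_{N>0}\big[\tau N-\tfrac12h^2\omega N^{1+1/m}\big].$$
This is the Griffith barrier that enters Pomeau's estimate of the time to fracture [17]. The nucleation barrier can thus be read off from the equilibrium series. We have not constructed a continuation to tension or proved a statement about fracture dynamics.

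---

[1] F. J. Dyson, Phys. Rev. **85**, 631 (1952).

[2] J. S. Langer, Ann. Phys. (N.Y.) **41**, 108 (1967); M. E. Fisher, Physics **3**, 255 (1967).

[3] A. Buchel and J. P. Sethna, Phys. Rev. Lett. **77**, 1520 (1996); cond-mat/9604117.

[4] A. Buchel and J. P. Sethna, Phys. Rev. E **55**, 7669 (1997); cond-mat/9610008.

[5] H. Kunz and B. Souillard, J. Stat. Phys. **19**, 77 (1978).

[6] S. N. Isakov, Commun. Math. Phys. **95**, 427 (1984).

[7] S. Friedli and C.-É. Pfister, Commun. Math. Phys. **245**, 69 (2004).

[8] S. Jansen, W. König, B. Schmidt and F. Theil, *Distribution of cracks in a chain of atoms at low temperature*, arXiv:2011.12213.

[9] Y. Velenik, Probab. Surveys **3**, 112 (2006).

[10] A. A. Griffith, Phil. Trans. R. Soc. A **221**, 163 (1921); I. N. Sneddon, Proc. R. Soc. A **187**, 229 (1946).

[11] R. K. Getoor, Trans. Amer. Math. Soc. **101**, 75 (1961).

[12] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Chap. 3.

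[13] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); C. J. Preston, *ibid.* **36**, 233 (1974).

[14] C. M. Fortuin and P. W. Kasteleyn, Physica **57**, 536 (1972); R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[15] D. Ueltschi, Moscow Math. J. **4**, 511 (2004), extending R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[16] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations* (Springer, 2000), Chaps. 4–6.

[17] Y. Pomeau, C. R. Mécanique **330**, 249 (2002).
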